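\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\oz}{\{-1,1\}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\nmExt}{\mathsf{nmExt}}
\newcommand{\cond}{\mathsf{2Cond}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\LRE}{\mathsf{LRE}}
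\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extractors against Linear Number-on-Forehead Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three parties each wear a weak source of min-entropy $k$ on their forehead. How long can they talk before they learn anything about the output of an explicit extractor? Chattopadhyay and Goodman (2025) showed that the answer is at least $k^{\gamma}$ bits, for a small constant $\gamma>0$, once $k$ is polylogarithmic in the source length $n$. We improve this to the optimal $\Omega(k)$.

For $N\geq3$ parties and $k\geq C(\log^4n+2^N)\log(n/\eps)$, our extractor withstands $\Omega(k/2^N)$ bits of number-on-forehead leakage and outputs $0.99Nk$ bits with error $\eps$. The leakage bound matches the one known for uniform $k$-bit inputs. For constant $N$ and $\eps$ and one output bit, we obtain linear leakage at the optimal min-entropy $O(\log n)$. As an application, we extract $0.99k$ bits with error $2^{-\Omega(k/\log^4n)}$ from three good sources hidden among any number of bad ones.

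The main ingredient is a reduction from weak inputs to uniform inputs in which the error of the underlying condenser is paid once, and not once per transcript.
\end{abstract}

\section{Introduction}

An extractor for independent sources turns several weak random strings into one string that is nearly uniform. As usual, we measure a source $\X\sim\zo^n$ by its min-entropy $H_\infty(\X):=\min_x\log(1/\Pr[\X=x])$. In cryptography, the output should also look uniform to an adversary who has learned something about the inputs. This leads to the question that we study:
\begin{center}
How much joint leakage can an explicit extractor survive?
\end{center}

\subsubsection*{Number-on-forehead leakage}

In a \emph{number-on-forehead} (NOF) protocol, party $i$ sees every input except the $i^\text{th}$, and the parties take turns writing bits on a board. Kumar, Meka and Sahai \cite{KMS19} proposed extractors whose output stays hidden from anyone who reads this board.

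\begin{definition}[Leakage-resilient extractor]
A function $\LRE:(\zo^n)^N\to\zo^m$ is a \emph{leakage-resilient extractor (LRE)} for min-entropy $k$, with leakage $\mu$ and error $\eps$, if
\[
(\LRE(\X),\Pi(\X))\approx_\eps(\U_m,\Pi(\X))
\]
for every tuple $\X=(\X_1,\dots,\X_N)$ of independent sources, each of min-entropy at least $k$, and every $\mu$-bit NOF protocol $\Pi$.
\end{definition}

There are simple limits on what is possible. Suppose that each source is uniform on $2^k$ strings. Party $2$ can name $\X_1$ with $k$ bits, after which party $1$ knows the output. So we need $\mu\leq k$ whenever $\eps<1/2$. Party $2$ can also just announce whether $\X_1$ equals a fixed string, so $\eps\geq2^{-k-1}$ whenever $\mu\geq2$. Finally, the sources contain only $Nk$ bits of entropy in total.

For uniform $n$-bit inputs, an LRE is an average-case NOF lower bound. The best such bounds for polynomial-time functions have the form $\mu=\Omega(n/2^N)$ \cite{BNS92,FG13}. The natural target for weak sources is therefore $\mu=\Omega(k/2^N)$.

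\subsubsection*{Adversarial sources}

An \emph{$(N,K,n,k)$-adversarial source} \cite{CGGL20} consists of $N$ independent $n$-bit sources, of which some unknown $K$ have min-entropy at least $k$. LREs are the main tool for extracting from them. For polylogarithmic $k$ and negligible error, the number of good sources required has dropped from about $\sqrt N$ \cite{CGGL20} to $N^{0.01}$ \cite{CG21}, and then to $3$ \cite{CG25}.

\subsubsection*{Prior constructions}

The first LREs against NOF protocols needed $k\geq0.99n$ \cite{KMS19}, which was later relaxed to $k\geq0.3n$ \cite{CGGKLMZ20}. The work closest to ours is by Chattopadhyay and Goodman \cite{CG25}, who reached $k\geq\log^Cn$. For three parties, their leakage $\mu$, output length $m$ and error exponent $\log(1/\eps)$ are all $k^\gamma$, for a small constant $\gamma>0$. For $N$ parties, the stated bounds are $k^\gamma/2^N$. Their extractor for three good sources likewise has $m=k^\gamma$ and $\eps=2^{-k^\gamma}$.

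Since then, low-error \emph{two-source} extractors have been constructed by Doron and Goodman \cite{DG26} for $k\geq n^{1-c}$, where $c>0$ is a constant, and by Li \cite{Li26} for every constant entropy rate with exponentially small error. These results do not reach polylogarithmic min-entropy.

\subsection{Our results}

\subsubsection*{Extractors against linear leakage}

Our main theorem reaches the target $\mu=\Omega(k/2^N)$ at polylogarithmic min-entropy.

\begin{theorem}[LREs with linear leakage]\label{thm:main}
For every $\delta\in(0,1)$ there are $C,\gamma>0$ such that the following holds. Let $N\geq3$, $\eps\in(0,1/2)$ and
\[
n\geq k\geq C(\log^4n+2^N)\log(n/\eps).
\]
Then there is an explicit $\LRE:(\zo^n)^N\to\zo^m$ for min-entropy $k$, with leakage $\mu=\lfloor\gamma k/2^N\rfloor$, output length $m\geq(1-\delta)Nk$, and error $\eps$.
\end{theorem}

For constant $N$ and $k\geq C'\log^5n$, this improves all three parameters of \cite{CG25}. The leakage $\Omega(k)$ is optimal up to a constant factor, the output length up to a factor $1-\delta$, and the error exponent $\Omega(k/\log^4n)$ up to a factor $O(\log^4n)$. Replacing $2^N$ by $2^{o(N)}$ in the theorem would break the longstanding $\log n$-party barrier for NOF lower bounds.

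If constant error suffices, we can make the leakage and the min-entropy optimal at the same time. (By Ramsey's theorem, a constant number of sources need $k=\Omega(\log n)$ even without leakage.)

\begin{theorem}[LREs for logarithmic min-entropy]\label{thm:log}
For all constants $N\geq3$ and $\eps>0$ there are $C,\gamma>0$ such that for all $n\geq k\geq C\log n$, there is an explicit $\LRE:(\zo^n)^N\to\zo$ for min-entropy $k$, with leakage $\lfloor\gamma k\rfloor$ and error $\eps$.
\end{theorem}

\subsubsection*{Extractors for adversarial sources}

Theorem~\ref{thm:main} also improves the output length and the error for three good sources.

\begin{theorem}[Three good sources]\label{thm:adv}
For every $\delta\in(0,1)$ there is $C>0$ such that for all $N\geq3$, $\eps\in(0,1/2)$ and $n\geq k\geq C\log^4n\cdot\log(n/\eps)$, there is an explicit extractor for $(N,3,n,k)$-adversarial sources with error $\eps$ and output length at least $(1-\delta)k$. If $N\leq2^{k/2}$, the output length can be raised to $3(1-\delta)k$.
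\end{theorem}

\subsubsection*{Techniques}

The proof in \cite{CG25} multiplies (a root of) the error of a two-source condenser by the number $2^\mu$ of transcripts. The leakage therefore cannot exceed the error exponent of the condenser. We separate these two quantities. We condense two of the sources into a short seed $s$, use $s$ to extract from \emph{all} of the sources, and apply a function $G$ that is hard on uniform inputs:
\begin{equation}\label{eq:construction}
\LRE(x):=G\big(\Ext(x_1,s),\dots,\Ext(x_N,s)\big),\qquad s:=\cond(x_1,x_2).
\end{equation}
In the analysis, we first discard the inputs on which some $\Ext(x_i,s)$ takes an unusually likely value. This cost is paid once, whatever the protocol. What remains can be simulated from uniform inputs, because party $3$ sees $x_1$ and $x_2$ and can check the seed. Applying a seed to the source that produced it is an idea of Gabizon, Raz and Shaltiel \cite{GRS06,Sha08}. Combining a two-source condenser with an NOF-hard function comes from \cite{CG25}.

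With the condenser of Ben-Aroya, Cohen, Doron and Ta-Shma \cite{BCDT19}, this reduction already gives linear leakage and nearly full output, with error $2^{-k^{\Omega(1)}}$ for constant $N$. To get the smaller error in Theorem~\ref{thm:main}, we supply a condenser whose entropy requirement is linear in its output length.

\subsubsection*{What remains open}

The ideal statement is Theorem~\ref{thm:main} without the $\log^4n$ term, and we do not prove it in general. That term comes only from the condenser. In particular, it can be removed at every constant entropy rate by using \cite{Li26} (see Section~\ref{sec:together}).

\subsubsection*{Organization}

Section~\ref{sec:prelims} collects the tools that we import. Section~\ref{sec:reduction} gives the reduction to uniform inputs, and Section~\ref{sec:condenser} constructs the condenser. Section~\ref{sec:together} proves the three theorems.

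\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Logarithms are base $2$, and random variables are bold. We write $\U_m$ for an independent uniform $m$-bit string and $\approx_\eps$ for statistical distance at most $\eps$. For a tuple $x$, the subtuples $x_J$, $x_{<i}$ and $x_{>i}$ have their usual meaning. The \emph{density} of $B\subseteq\zo^L$ is $|B|/2^L$. \emph{Explicit} means computable in time polynomial in the input length. We take $n\geq2$ throughout. By increasing the constant $C$ in any of our statements, we may then assume that $n$ is large.

\subsection{Probability}

\begin{fact}[Chain rule]\label{fact:chain}
If $H_\infty(\X)\geq k$ and $\W$ has $b$ bits, then $H_\infty(\X\mid\W=w)<k_0$ with probability at most $2^{k_0+b-k}$ over $w\sim\W$.
\end{fact}

Let $\V\sim\zo^L$. We call a value $v$ \emph{light} if $\Pr[\V=v]\leq2\cdot2^{-L}$, and \emph{heavy} otherwise. Similarly, ``$\V$ is light given $\W$'' is the event that the realized values $v,w$ satisfy $\Pr[\V=v\mid\W=w]\leq2\cdot2^{-L}$. At least half of the mass of a heavy value is in excess of uniform, which gives the following.

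\begin{fact}\label{fact:heavy}
If $\V\approx_\rho\U_L$, then $\V$ is heavy with probability at most $2\rho$.
\end{fact}

We also need a low-degree upper bound on the majority function.

\begin{lemma}\label{lem:poly}
For every $\eta\in(0,1/2)$ there are constants $\Delta,M\geq1$ such that for all large $D$ there is a polynomial $P(z)=\sum_{T\subseteq[D],|T|\leq\Delta}\widehat P(T)\prod_{e\in T}z_e$ on $\oz^D$ with the following properties. It is nonnegative, it is at least $1$ whenever $\sum_ez_e\geq-2D^{1/4}$, and
\[
\widehat P(\emptyset)\leq\tfrac12+\eta,\qquad|\widehat P(T)|\leq MD^{-|T|/2}.
\]
\end{lemma}
\begin{proof}
By \cite{DGJSV10}, the indicator of any halfspace is bounded above by a polynomial of degree $\Delta=\Delta(\eta)$ whose mean is larger by at most $\eta/2$. Our halfspace has measure $1/2+o(1)$. Average the polynomial over all permutations of its variables to get $P$. Hypercontractivity \cite[Chapter 9]{OD14} gives $\|P\|_2\leq3^\Delta\|P\|_1\leq3^\Delta$. By symmetry and Parseval's identity, $|\widehat P(T)|\leq3^\Delta\binom D{|T|}^{-1/2}$.
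\end{proof}

\subsection{Seeded extractors and condensers}

We call $\Ext:\zo^n\times\zo^w\to\zo^L$ a \emph{$(k,\rho)$-seeded extractor} if for every $\X$ of min-entropy at least $k$, all but a $\rho$ fraction of the seeds $s$ satisfy $\Ext(\X,s)\approx_\rho\U_L$. The remaining seeds are \emph{bad for $\X$}. Applying Markov's inequality to the strong extractors of Guruswami, Umans and Vadhan gives the following.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
For every $\alpha\in(0,1]$ there are $c_\alpha\in(0,1)$ and $C_\alpha\geq1$ such that for all $L\geq1$ and $w\geq C_\alpha\log n$, there is an explicit $((1+\alpha)L+C_\alpha w,\,2^{-c_\alpha w})$-seeded extractor with seed length $w$ and output length $L$.
\end{theorem}

We write $\Ext_{w,L}$ for this extractor when $\alpha=1$, and from now on we set $c:=c_1$. Our two-source condensers will have no statistical error.

\begin{definition}[Two-source condenser]
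A function $\cond:\zo^n\times\zo^n\to\zo^d$ is a \emph{condenser with input entropy $k$ and output entropy $d'$} if $H_\infty(\cond(\X,\Y))\geq d'$ for all independent $\X,\Y$ of min-entropy at least $k$.
\end{definition}

The known somewhere condensers with a constant number of outputs have the following expansion property.

\begin{theorem}[\cite{BKSSW10,Raz05,Zuc07}]\label{thm:disperser}
For every $\beta>0$ there is a constant $g$ such that for all large $d$, there are explicit maps $\Gamma_1,\dots,\Gamma_g:\zo^d\to\zo^{d_0}$, where $\Omega(d)\leq d_0\leq d$, satisfying $|\bigcup_b\Gamma_b(Q)|\geq2^{(1-\beta)d_0}$ whenever $|Q|\geq2^{d/4}$.
\end{theorem}

Following Ben-Aroya, Doron and Ta-Shma \cite{BDT17}, we use these maps to arrange the outputs of a sampler into small groups, very few of which are entirely bad.

\begin{lemma}[Grouped sampler]\label{lem:sampler}
There is an absolute constant $g$, and for every large $n$ there are an integer $n\leq D\leq n^{O(1)}$, a set $I$ and explicit maps $\Gamma_1,\dots,\Gamma_g:[D]\to I$, with the following property. For every $L$ there are explicit maps $\sigma_i:\zo^n\to\zo^L$, $i\in I$, such that for any sets $B_i\subseteq\zo^L$ of density at most $1/D$, all but $2^{2L+O(\log n)}$ strings $x$ satisfy
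\[
\big|\{e\in[D]:\sigma_{\Gamma_b(e)}(x)\in B_{\Gamma_b(e)}\text{ for all }b\in[g]\}\big|\leq D^{1/4}.
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:disperser} with $\beta=c/2$ and with $d=O(\log n)$ large enough that $d_0\geq C_1\log n$. Let $D=2^d$, $I=\zo^{d_0}$, $\sigma_i(x)=\Ext_{d_0,L}(x,i)$ and $\rho=2^{-cd_0}$. If $H_\infty(\X)\geq2L+C_1d_0$ and $i$ is uniform, then $\Pr[\sigma_i(\X)\in B_i]\leq2\rho+1/D\leq3\rho$. So for all but $2^{2L+C_1d_0}$ strings $x$, the set $\{i:\sigma_i(x)\in B_i\}$ has size at most $3\rho2^{d_0}<2^{(1-\beta)d_0}$. Such a set contains all of $\Gamma_1(e),\dots,\Gamma_g(e)$ for fewer than $D^{1/4}$ values of $e$.
\end{proof}

The last import is needed only for Theorem~\ref{thm:log}. A function $\nmExt$ is a \emph{$t$-non-malleable extractor} for min-entropy $k$ with error $\eps$ if the following holds for every $\X$ of min-entropy at least $k$ and all maps $f_1,\dots,f_t$ on seeds that have no fixed points. For a uniform seed $\bS$, the output $\nmExt(\X,\bS)$ is $\eps$-close to uniform jointly with $\bS$ and all of the $\nmExt(\X,f_j(\bS))$.

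\begin{theorem}[\cite{Li23}]\label{thm:nm}
For every constant $t$ and all $\eps\in(0,1/2)$, there is an explicit $t$-non-malleable extractor for min-entropy $O(\log(n/\eps))$ with error $\eps$, whose seed length lies between $\log(1/\eps)$ and $O(\log(n/\eps))$, and whose output length is at least $\log(1/\eps)$.
\end{theorem}

\subsection{Communication complexity}

A \emph{$\mu$-bit NOF protocol} $\Pi$ writes $\mu$ bits in sequence. The bits written so far determine the next speaker $i$, whose bit is a function of those bits and of $(x_j)_{j\neq i}$. A function $G$ is \emph{$\eps$-hard for $\mu$ bits} if it is an LRE with leakage $\mu$ and error $\eps$ for uniform inputs. We recall the standard example.

\begin{lemma}[\cite{BNS92,FG13}]\label{lem:product}
The first $v$ bits of the product $b_1b_2\cdots b_N$ in $\F_{2^h}$ are $2^{v+\mu-h/2^N}$-hard for $\mu$ bits.
\end{lemma}
\begin{proof}
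The inputs with a given transcript $\pi$ form a cylinder intersection. So for any nontrivial additive character $\chi$, the Cauchy--Schwarz argument of \cite{BNS92} gives
\[
\big|\E[\chi(b_1\cdots b_N)\one_{\Pi=\pi}]\big|^{2^N}\leq\E\,\chi\Big(\prod_i(b_i+b_i')\Big)\leq N2^{-h},
\]
where all $b_i,b_i'$ are uniform and independent. By Fourier inversion, the probability of seeing output $z$ and transcript $\pi$ is within $2\cdot2^{-h/2^N}$ of $2^{-v}\Pr[\Pi=\pi]$. Now sum over $z$ and $\pi$.
\end{proof}

\section{A reduction from weak inputs to uniform inputs}\label{sec:reduction}

In this section we analyze the construction \eqref{eq:construction}. Note that $\mu$ does not appear in the error bound below.

\begin{lemma}[Condensers and hard functions give LREs]\label{lem:reduction}
Let $N\geq3$. Let $\cond$ be a condenser with input entropy $k_0\leq k$, output length $d$ and output entropy $d'$. Let $\Ext:\zo^n\times\zo^d\to\zo^\ell$ be a $(k,\rho)$-seeded extractor, and let $G:(\zo^\ell)^N\to\zo^m$ be $\eps_G$-hard for $\mu+2$ bits. Then \eqref{eq:construction} is an LRE for min-entropy $k$ with leakage $\mu$ and error
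\[
N\big(2^{d+k_0-k}+3\rho\,2^{d-d'}\big)+2^{d+N}\eps_G.
\]
\end{lemma}

The heart of the proof is a simulation argument. We state it separately, since we will use it again for Theorem~\ref{thm:log}.

\begin{lemma}[Simulation]\label{lem:simulation}
Let $N\geq3$, let $G$ be as above, and let $\X_1,\dots,\X_N$ be independent sources. Let $\Ext:\zo^n\times\zo^d\to\zo^\ell$ be any function, and let the seed $\bS\sim\zo^d$ and the event $\cA$ be determined by $(\X_1,\X_2)$. Define
\[
H_{i,s}:=\{x:\Ext(x,s)\text{ is a heavy value of }\Ext(\X_i,s)\},
\]
and let $\cH$ be the event that $\X_i\in H_{i,\bS}$ for some $i$. Then for $\bO:=G(\Ext(\X_1,\bS),\dots,\Ext(\X_N,\bS))$ and every $\mu$-bit NOF protocol $\Pi=\Pi(\X)$,
\[
\frac12\sum_{z,\pi}\Big|\Pr[\cA,\bO=z,\Pi=\pi]-2^{-m}\Pr[\cA,\Pi=\pi]\Big|\leq\Pr[\cA\cap\cH]+2^{d+N}\eps_G.
\]
\end{lemma}
\begin{proof}
Write $\Phi(\cA)$ for the left-hand side, and define $\Phi$ in the same way for any event. It is subadditive over disjoint events, and $\Phi(\cA\cap\cH)\leq\Pr[\cA\cap\cH]$. So it suffices to fix $s$ and prove that $\Phi(\cA_s)\leq2^N\eps_G$, where
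\[
\cA_s:=\cA\cap\{\bS=s\}\cap\{\X_i\notin H_{i,s}\text{ for all }i\}.
\]

Choose independent random functions $f_1,\dots,f_N:\zo^\ell\to\zo^n\cup\{\bot\}$ as follows. For each $x\notin H_{i,s}$ with $\Ext(x,s)=u$, let $f_i(u)=x$ with probability $2^{\ell-1}\Pr[\X_i=x]$. By the definition of a light value, these probabilities sum to at most $1$. With the remaining probability, let $f_i(u)=\bot$. Take independent uniform $\V_1,\dots,\V_N\sim\zo^\ell$, and set $\X_i':=f_i(\V_i)$. The $\X_i'$ are independent, and
\[
\Pr[\X_i'=x]=\tfrac12\Pr[\X_i=x]\cdot\one_{x\notin H_{i,s}}.
\]
Moreover, $\Ext(\X_i',s)=\V_i$ whenever $\X_i'\neq\bot$.

Consider the following NOF protocol on the input $\V$, with the $f_i$ as public randomness. Party $3$ announces whether it is true that $\X_i'\neq\bot$ for all $i\neq3$, and that $(\X_1',\X_2')$ satisfies $\cA$ and yields the seed $s$. Party $1$ announces whether $\X_3'\neq\bot$. If both answers are yes, the parties run $\Pi$ on $\X'$. Otherwise they write zeros. For all $z$ and $\pi$,
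\[
\Pr[G(\V)=z\text{ and the transcript is }(\text{yes},\text{yes},\pi)]=2^{-N}\Pr[\cA_s,\bO=z,\Pi=\pi].
\]
For every fixing of the $f_i$, this is a $(\mu+2)$-bit NOF protocol on uniform inputs. Averaging over the $f_i$, the hardness of $G$ gives $2^{-N}\Phi(\cA_s)\leq\eps_G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Apply Lemma~\ref{lem:simulation} with $\bS=\cond(\X_1,\X_2)$ and with $\cA$ the sure event. It remains to bound $\Pr[\X_i\in H_{i,\bS}]$ for each $i$.

We claim that $H_\infty(\bS\mid\X_i=x)\geq d'$, except with probability $2^{d+k_0-k}$ over $x\sim\X_i$. For $i\geq3$ this holds by independence. For $i=1$ and each $s$, fewer than $2^{k_0}$ strings $x$ satisfy $\Pr[\cond(x,\X_2)=s]>2^{-d'}$, since otherwise the uniform distribution on them would violate the condenser property. A union bound over $s$ proves the claim, and the case $i=2$ is symmetric. Hence
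\[
\Pr[\X_i\in H_{i,\bS}]\leq2^{d+k_0-k}+2^{d-d'}\Pr[\X_i\in H_{i,\U_d}].
\]
By Fact~\ref{fact:heavy}, the last probability is at most $\rho+2\rho$.
\end{proof}

To output nearly all of the entropy, we need a hard function with a long output. We obtain one by using a short hard output to steer a walk on an expander, as in the extractors of Goldreich and Wigderson \cite{GW97}.

\begin{lemma}[A hard function with long output]\label{lem:long}
Let $h<\ell$ with $\ell-h$ even, and suppose that $\nu:=\lfloor h/(40\cdot2^N)\rfloor\geq1$. Then there is an explicit $G:(\zo^\ell)^N\to\zo^{N(\ell-h)}$ that is $2^{-\nu}$-hard for $\nu$ bits.
\end{lemma}
\begin{proof}
Let $m=N(\ell-h)$. Since $m$ is even, the Margulis--Gabber--Galil graph is an explicit $8$-regular graph on $\zo^m$. Its nontrivial normalized eigenvalues are at most $5\sqrt2/8<0.9$ in absolute value \cite[Section 8]{HLW06}. Split the $i^\text{th}$ input as $(a_i,b_i)$, with $b_i\in\F_{2^h}$. The function $G$ starts at the vertex $a=(a_1,\dots,a_N)$, takes the $10\nu$ steps described by the first $30\nu$ bits of $b_1\cdots b_N$, and outputs the endpoint.

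Apply Lemma~\ref{lem:product} for each fixed $a$. At a cost of $2^{-9\nu}$, we may replace the steps by uniform ones that are independent of $a$ and of the transcript. Given a transcript of probability $p_\pi$, the distribution of $a$ has squared Euclidean norm at most $2^{-m}/p_\pi$. The endpoint is then $\frac12\cdot0.9^{10\nu}p_\pi^{-1/2}$-close to uniform. Since $\sum_\pi p_\pi^{1/2}\leq2^{\nu/2}$ and $0.9^{10}<2^{-3/2}$, the total error is at most $2^{-9\nu}+2^{-\nu-1}\leq2^{-\nu}$.
\end{proof}

\section{An explicit condenser for the seed}\label{sec:condenser}

The reduction calls for a seed of length $d=O(\log(n/\eps))$ and entropy rate close to $1$. We now produce such a seed from sources whose min-entropy is linear in $d$.

\begin{lemma}[Explicit condenser]\label{lem:condenser}
For every $\eta_0\in(0,1)$ there is $C>0$ such that whenever $d\geq1$ and $n\geq k\geq Cd\log^4n$, there is an explicit condenser with input entropy $k$, output length $d$ and output entropy $(1-\eta_0)d-2$.
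\end{lemma}

As in the work of Chattopadhyay and Zuckerman \cite{CZ19}, we sample many rows from one source and break their correlations using the other. We then take majorities, as in \cite{Vio14,CS16,BDT17}, over disjoint blocks of rows, as is done with resilient functions in \cite{BCDT19}. The usual analysis makes each row fail with probability exponentially small in $d$, which costs at least $d^2$ bits of entropy. Our rows use only $O(\log^4n)$ bits each, and we show that their failure probabilities multiply.

\subsection{Breaking correlations in most rows}

We use a variant of alternating extraction \cite{DP07} in which each row acts according to a label. This idea underlies the constructions of \cite{Li13,Li15} and the correlation breakers of \cite{Coh15,CGL16}.

Fix lengths $C_1\log n\leq w\leq L\leq\ell$. Given $x,y\in\zo^n$, a \emph{label} $\lambda\in\zo^a$ and an \emph{initial state} $s^0\in\zo^L$, do the following for $p=1,\dots,a$.
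\begin{itemize}
\item Let the seed $r$ be the first $w$ bits of $s^{p-1}$ if $\lambda_p=0$, and all of $s^{p-1}$ if $\lambda_p=1$.
\item Let $s^p:=\Ext_{|r|,L_p}(x,r)$ if $p$ is odd, and $s^p:=\Ext_{|r|,L_p}(y,r)$ if $p$ is even. Here $L_p:=L$ for $p<a$, and $L_a:=\ell$.
\end{itemize}
Define $\CB_\lambda(x,y,s^0):=s^a$.

Now run this procedure in $t$ \emph{rows}, all on the same independent sources $\X,\Y$ of min-entropy at least $k$. The rows have distinct labels and are numbered in increasing lexicographic order of label. Their initial states are functions of $\Y$. Write $\bS^p=(\bS^p_1,\dots,\bS^p_t)$ for the states after step $p$, and $\btau_p:=(\bS^0,\dots,\bS^{p-1})$. Since $\btau_p$ is the transcript of a two-party protocol, $\X$ and $\Y$ remain independent given $\btau_p$.

\begin{lemma}\label{lem:cb}
Let $A\subseteq[t]$ satisfy $H_\infty(\bS^0_A)\geq L|A|-\kappa$. Let $\theta>0$ and $k_0:=2\ell+C_1L$. Then, except with probability
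\[
a\,2^{2t+\kappa}\big(2\cdot2^{-cw\theta}+2^{tw-cL\theta}\big)+at\,2^{k_0+atL+t\ell-k},
\]
the final state $\bS^a_i$ is light given $(\btau_a,\bS^a_{<i})$ for all but at most $3a\theta$ rows $i\in A$.
\end{lemma}
\begin{proof}
For $i\in A$ and $0\leq p\leq a$, define the \emph{context}
\[
Q_i^p:=\{j<i:\ j\in A,\text{ or the labels of $j$ and $i$ differ in their first $p$ bits}\}.
\]
Thus $Q_i^0=A\cap[i-1]$ and $Q_i^a=[i-1]$. Because the labels are sorted, the contexts are nested:
\begin{equation}\label{eq:nested}
Q_i^p\cup\{i\}\subseteq Q_{i'}^p\qquad\text{for all }i<i'\text{ in }A.
\end{equation}
For $p\geq1$, call $i\in A$ \emph{$p$-light} if $\bS_i^p$ is light given $(\btau_p,\bS^p_{Q_i^p})$. Call every $i\in A$ \emph{$0$-light}. We will show that each step loses at most $3\theta$ light rows.

\paragraph{Phase I: Light rows avoid small sets.}
Fix $p<a$, a value of $\btau_p$ and a set $J\subseteq A$. For each $i\in J$, let $B_i\subseteq\zo^L$ be a set of density at most $\rho$ that is determined by $\bS^p_{Q_i^p}$. We claim that
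\begin{equation}\label{eq:avoid}
\Pr[\text{every $i\in J$ is $p$-light and has }\bS_i^p\in B_i\mid\btau_p]\leq2^\kappa(2\rho)^{|J|}.
\end{equation}
For $p\geq1$, the event for row $i$ has probability at most $2\rho$ given the states in its context. By \eqref{eq:nested}, these states determine the events for all earlier rows of $J$, so the bounds multiply. For $p=0$, the probability would be at most $\rho^{|J|}$ if $\bS_A^0$ were uniform, and the min-entropy hypothesis loses a factor of at most $2^\kappa$.

\paragraph{Phase II: Defining the bad seeds.}
Consider step $p+1$, and suppose that it extracts from $\X$. (The other case is symmetric.) Given $\btau_p$, the states $\bS^p$ are functions of $\Y$, and so they are independent of $\X$. Let $\R_j$ be the seed that row $j$ uses in this step.

Fix $i\in A$ and write $Q=Q_i^{p+1}$. Let $\mathcal X_i$ be the distribution of $\X$ given the realized values of $\btau_{p+1}$ and $\bS_Q^{p+1}$. By the independence just noted, $\mathcal X_i$ is the distribution of $\X$ given $\btau_p$, conditioned on producing the realized outputs on the seeds $\R_Q$. So $\mathcal X_i$ is a function of $(\btau_p,\X,\R_Q)$, and this function is defined for any choice of seeds.

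Call $i$ \emph{starved} if $H_\infty(\mathcal X_i)<k_0$. By Fact~\ref{fact:chain}, this has probability at most $2^{k_0+atL+t\ell-k}$. If $i$ is starved, let $B_i:=\emptyset$. Otherwise, let $B_i$ be the set of states from which row $i$ would derive a seed that is bad for $\mathcal X_i$. The density of $B_i$ is at most $2^{-cw}$ if bit $p+1$ of the label of $i$ is $0$, and at most $2^{-cL}$ if this bit is $1$.

\paragraph{Phase III: Counting the lost rows.}
A row that is $p$-light and not starved, but is not $(p+1)$-light, has one of the following three types. For a fixed $J\subseteq A$, we bound the probability that all rows of $J$ have a given type.
\begin{enumerate}[(i)]
\item \emph{The row is $p$-light, its label bit is $0$, and $\bS_i^p\in B_i$.} Every earlier row with the same first $p$ label bits also has label bit $0$, so $Q_i^{p+1}=Q_i^p$. Condition on $\btau_p$ and on $\X$; the latter does not change the distribution of $\bS^p$. Then \eqref{eq:avoid} gives the bound $2^\kappa(2\cdot2^{-cw})^{|J|}$.

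\item \emph{The row is $p$-light, its label bit is $1$, and $\bS_i^p\in B_i$.} All rows of $Q_i^{p+1}\setminus Q_i^p$ have label bit $0$, so their seeds have $w$ bits. Guess all of the $w$-bit seeds, in one of at most $2^{tw}$ ways, and define $B_i$ using the guessed seeds for the rows of $Q_i^{p+1}\setminus Q_i^p$. For each guess, \eqref{eq:avoid} applies after conditioning on $\btau_p$ and $\X$. Some guess is always correct, so a union bound gives $2^{tw+\kappa}(2\cdot2^{-cL})^{|J|}$.

\item \emph{The row is not starved, $\bS_i^p\notin B_i$, and the row is not $(p+1)$-light.} The first two conditions are determined by $(\btau_{p+1},\bS_Q^{p+1})$. When they hold, $\bS_i^{p+1}$ is $2^{-cw}$-close to uniform given these values. By Fact~\ref{fact:heavy} and \eqref{eq:nested}, we get the bound $(2\cdot2^{-cw})^{|J|}$.
\end{enumerate}
Sum these bounds over the at most $2^t$ sets $J$ with $|J|>\theta$ and over the $a$ steps, and add the probability that some row is ever starved. This gives the probability in the statement. Outside of these events, each step loses at most $3\theta$ rows.
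\end{proof}

\subsection{From light rows to unbiased parities}

Lemma~\ref{lem:cb} protects a row only from the rows that precede it. We therefore run the procedure in both directions and take an inner product. To analyze this, we use a triangular version of Lindsey's lemma.

\begin{lemma}\label{lem:lindsey}
Let $\V,\W\sim(\zo^\ell)^t$ be independent, and let $J\subseteq[t]$. Suppose that for every $i\in J$, the block $\V_i$ is uniform given $\V_{<i}$, and the block $\W_i$ is uniform given $\W_{>i}$. Then for all functions $\phi,\psi$ with values in $[-1,1]$,
\[
\big|\E[\phi(\V)\psi(\W)(-1)^{\langle\V,\W\rangle}]\big|\leq2^{-\ell|J|/2}.
\]
\end{lemma}
\begin{proof}
Sample $\V$ from left to right and $\W$ from right to left, with fresh coins for each block. Fix the coins for the blocks outside $J$. Now $\V_J$ and $\W_J$ are uniform, each other block of $\V$ is a function of the earlier blocks, and each other block of $\W$ is a function of the later blocks.

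Consider the matrix with entries $(-1)^{\langle v,w\rangle}$, indexed by $v_J$ and $w_J$. Let $v_J\neq v_J'$ first differ in block $i$. Then $v_{<i}=v'_{<i}$, and $w_{>i}$ does not depend on $w_i$. So summing $(-1)^{\langle v+v',w\rangle}$ over $w_i$ gives zero. The rows of the matrix are therefore orthogonal, and its operator norm is $2^{\ell|J|/2}$. The bound follows.
\end{proof}

For a label $\lambda$ of odd length, let $\bar\lambda0$ be its bitwise complement followed by a zero. Define the \emph{sign} of a row with label $\lambda$ and initial state $s$ as
\[
Z_\lambda(x,y,s):=(-1)^{\langle\CB_\lambda(x,y,s),\ \CB_{\bar\lambda0}(x,y,s)\rangle}.
\]

\begin{lemma}[Parities decay exponentially]\label{lem:decay}
For all constants $\beta\in(0,1)$ and $B\geq1$, there are a constant $C$ and lengths $w\leq L\leq\ell=O(\log^4n)$ such that the following holds for every $t\geq1$. Let $\X,\Y$ be independent, with min-entropy at least $k\geq Ct\log^4n$. Take $t$ rows with distinct labels of odd length $a\leq B\log n$, whose initial states are functions of $\Y$. Suppose that some set $A$ of at least $\beta t$ rows has $H_\infty(\bS^0_A)\geq L|A|-Bt\log n$. Then the product of the $t$ signs has expectation at most $n^{-Bt}$ in absolute value.
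\end{lemma}
\begin{proof}
Let $q:=\lceil B\log n\rceil+1$ and $C':=\lceil\max\{120/(c\beta),C_1\}\rceil$, and set
\[
w:=C'q^2,\qquad L:=C'qw,\qquad\ell:=C'qL,\qquad\theta:=\beta t/(12q).
\]
Then $cw\theta\geq10tq$ and $cL\theta-tw\geq10tq$. Number the rows in increasing order of label. Let $\V$ and $\btau$ be the final states and the transcript of the run with labels $\lambda$. Let $\W$ and $\btau'$ be those of the run with labels $\bar\lambda0$, which sorts the rows in the opposite order. The product of the signs is $(-1)^{\langle\V,\W\rangle}$. By the parities of the label lengths, $\V$ is a function of $(\X,\btau)$ and $\W$ is a function of $(\Y,\btau')$.

Let $J_1$ be the set of $i\in A$ such that $\V_i$ is light given $(\btau,\V_{<i})$. Let $J_2$ be the set of $i\in A$ such that $\W_i$ is light given $(\btau',\W_{>i})$. We apply Lemma~\ref{lem:cb} with $\kappa=tq$. If $C$ is large enough, each of these sets misses more than $3q\theta=\beta t/4$ rows of $A$ with probability at most
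\[
3q\,2^{2t-9tq}+2^{-k/2}\leq2^{-tq}/4.
\]
So $J:=J_1\cap J_2$ has size at least $\beta t/2$, except with probability $2^{-tq}/2$.

Fix values of $(\btau,\btau',J_1,J_2)$ with $|J|\geq\beta t/2$. The inputs that produce these values form a rectangle $R_1\times R_2$. On this rectangle $\V=V(\X)$, where the function $V$ is determined by the value $\tau$ of $\btau$. The event $\btau=\tau$ is a rectangle containing $R_1\times R_2$. So for every $v\in V(R_1)$,
\begin{align*}
\Pr[\X\in R_1,V(\X)=v]&\leq\Pr[\V=v\mid\btau=\tau]\\
&\leq2^t\cdot2^{-\ell|J|}\prod_{i\notin J}\Pr[\V_i=v_i\mid\btau=\tau,\V_{<i}=v_{<i}].
\end{align*}
Define the conditional distributions arbitrarily on prefixes of probability zero. Then the last expression is $2^t$ times a probability distribution in which each block $i\in J$ is uniform given the earlier blocks. The same holds for $\W$ and $R_2$, with the order reversed. By Lemma~\ref{lem:lindsey}, the rectangle contributes at most $4^t2^{-\ell\beta t/4}\leq4^t2^{-30qtL}$ to the expectation, in absolute value.

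There are at most $2^{2qtL+2t}$ rectangles, so together they contribute at most $2^{-tq}/2$. The total is at most $2^{-tq}\leq n^{-Bt}$.
\end{proof}

\subsection{Taking majorities}

\begin{proof}[Proof of Lemma~\ref{lem:condenser}]
Take $D$, $g$ and the maps $\Gamma_b$ from Lemma~\ref{lem:sampler}. For each $(j,e)\in[d]\times[D]$ we create a \emph{group} of $g$ rows, indexed by $(j,e,b)$ for $b\in[g]$. Give all rows distinct labels of one odd length $a=O(\log n)$. Choose a constant $B$ with $a\leq B\log n$ and $D^3\leq n^B$, and take $w,L,\ell$ from Lemma~\ref{lem:decay} with $\beta=1/(8g)$. Row $(j,e,b)$ has initial state $\sigma_{\Gamma_b(e)}(y)\in\zo^L$. Let $W_{j,e}(x,y)$ be the product of the signs of the rows in group $(j,e)$. The $j^\text{th}$ output bit of $\cond$ is the sign of $\sum_eW_{j,e}$, where a zero sum counts as positive.

Let $\X,\Y$ be independent sources of min-entropy at least $k$, and fix $z\in\oz^d$. Take $P,\Delta,M$ from Lemma~\ref{lem:poly} with $\eta=\eta_0/6$. Then
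\begin{equation}\label{eq:expand}
\Pr[\cond(\X,\Y)=z]\leq\E\prod_{j\in[d]}P(z_jW_{j,1},\dots,z_jW_{j,D})\leq\sum_T\omega(T)\,|\E W_T|.
\end{equation}
Here $T$ ranges over the sets of groups that contain $r_j\leq\Delta$ groups with first coordinate $j$, for each $j$. We write $W_T:=\prod_{(j,e)\in T}W_{j,e}$ and $\omega(T):=\prod_j\omega_{r_j}$, where $\omega_0:=\frac12+\eta$ and $\omega_r:=MD^{-r/2}$ for $r\geq1$.

\paragraph{Phase I: Few groups are predictable.}
Let $\sigma_T(y)$ list the initial states of all rows in $T$. For $i\in I$ and a possible value $v$ of $\sigma_T(\Y)$, the set
\[
B_i(T,v):=\{u:\Pr[\sigma_i(\Y)=u\mid\sigma_T(\Y)=v]>D2^{-L}\}
\]
has density at most $1/D$. For $y$ in the support of $\Y$, call $e\in[D]$ \emph{fresh after $T$} if some $b\in[g]$ satisfies $\sigma_{\Gamma_b(e)}(y)\notin B_{\Gamma_b(e)}(T,\sigma_T(y))$. Call $y$ \emph{typical} if for every $T$, all but at most $D^{1/4}$ values of $e$ are fresh after $T$. By Lemma~\ref{lem:sampler} and a union bound over $(T,v)$, the number of atypical $y$ is at most
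\[
(D+1)^{\Delta d}\cdot2^{g\Delta dL}\cdot2^{2L+O(\log n)}\leq2^{k/2}.
\]
So $\Y$ is atypical with probability at most $2^{-k/2}$.

\paragraph{Phase II: Bounding one term.}
Fix $T\neq\emptyset$, and let $t=g|T|$ be its number of rows. List its groups in lexicographic order. For each group $(j,e)$ such that $e$ is fresh after the preceding groups of $T$, select the first row that witnesses this. Let $A(T,y)$ be the set of selected rows. Revealing the initial states group by group shows that for all fixed $A$ and $u$,
\[
\Pr[A(T,\Y)=A,\ \bS_A^0=u]\leq(D2^{-L})^{|A|}.
\]
Partition the support of $\Y$ into at most $2^t$ classes according to $A(T,y)$. The classes of probability below $D^{-2t}$ have total mass at most $2^tD^{-2t}$. Conditioned on any other class, $\Y$ is still independent of $\X$ and has min-entropy at least $k-2t\log D\geq k/2$, and $H_\infty(\bS_A^0)\geq L|A|-3t\log D$. If this class has $|A|\geq|T|/8=\beta t$, then Lemma~\ref{lem:decay} applies, because $t\leq g\Delta d$ and $C$ is large. It bounds the conditional expectation of $W_T$ by $D^{-3t}$ in absolute value. Hence
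\[
|\E W_T|\leq\Pr\big[|A(T,\Y)|<|T|/8\big]+D^{-|T|}\leq2\,\E\big[D^{|T|/8-|A(T,\Y)|}\big],
\]
where we used $|A(T,y)|\leq|T|$. The final bound also holds for $T=\emptyset$.

\paragraph{Phase III: Summing the terms.}
By \eqref{eq:expand}, we now have $\Pr[\cond(\X,\Y)=z]\leq2\,\E\,\Psi(\Y)$, where
\[
\Psi(y):=\sum_T\omega(T)D^{|T|/8-|A(T,y)|}.
\]
Let $y$ be typical. Fix the sizes $r_1,\dots,r_d$, and sum $D^{-|A(T,y)|}$ over the choice of each group of $T$, from the last to the first. Whatever the earlier groups are, at most $D^{1/4}$ choices of the next one contribute a factor $1$, and the others contribute a factor $1/D$. So each sum is at most $2D^{1/4}$. Since $D^{-1/2}\cdot D^{1/8}\cdot2D^{1/4}=2D^{-1/8}$, we obtain, for large $n$,
\[
\Psi(y)\leq\Big(\frac12+\eta+M\sum_{r=1}^\Delta(2D^{-1/8})^r\Big)^d\leq\Big(\frac12+2\eta\Big)^d.
\]
For every $y$ we have $\Psi(y)\leq M^d(D+1)^{\Delta d}$, so the atypical $y$ contribute at most $2^{-d}$ to $\E\,\Psi(\Y)$. Altogether,
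\[
\Pr[\cond(\X,\Y)=z]\leq4\Big(\frac12+2\eta\Big)^d\leq4\cdot2^{-(1-\eta_0)d}.\qedhere
\]
\end{proof}

\section{Putting everything together}\label{sec:together}

\subsection{Extractors against linear leakage}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\delta/10$, $\ell=\lfloor(1-2\alpha)k\rfloor$ and $d=\lceil C'\log(n/\eps)\rceil$. Here $C'$ is large in terms of $\delta$, and the constant $C$ of the theorem is large in terms of $C'$. Note that $N\leq\log n$. We instantiate Lemma~\ref{lem:reduction} as follows.
\begin{itemize}
\item Since $(1+\alpha)\ell+C_\alpha d\leq k$, Theorem~\ref{thm:guv} gives a $(k,2^{-c_\alpha d})$-seeded extractor with seed length $d$ and output length $\ell$.
\item Lemma~\ref{lem:condenser} gives a condenser with input entropy $k/2$, output length $d$ and output entropy $(1-c_\alpha/2)d-2$.
\item Choose $h\in[\alpha\ell,\alpha\ell+2]$ with $\ell-h$ even, and take $G$ from Lemma~\ref{lem:long}. It has $\nu=\Omega_\delta(k/2^N)$ and output length $N(\ell-h)\geq(1-\delta)Nk$.
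\end{itemize}
The resulting LRE has leakage $\nu-2=\Omega_\delta(k/2^N)$ and error at most
\[
N\big(2^{d-k/2}+12\cdot2^{-c_\alpha d/2}\big)+2^{d+N-\nu}\leq\eps.\qedhere
\]
\end{proof}

The $\log^4n$ term was used only in the second item. Suppose that $k\geq\beta n$ for a constant $\beta>0$. Li \cite[Theorem 1.1]{Li26} gives an explicit two-source extractor for min-entropy $\beta n/2$ with $\Omega(n)$ output bits and error $2^{-\Omega(n)}$. If $d$ is at most a small enough constant times $n$, its first $d$ bits form a condenser with output entropy $d-1$. So in this range Theorem~\ref{thm:main} holds for all $k\geq C2^N\log(n/\eps)$, with $C$ depending also on $\beta$.

\subsection{Logarithmic min-entropy}

When $k=O(\log n)$, Lemma~\ref{lem:condenser} no longer provides a seed. Instead, we run the construction on polynomially many candidate seeds, generated as in \cite{CZ19,BDT17}, and take the majority at the very end.

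\begin{proof}[Proof of Theorem~\ref{thm:log}]
We may assume $\eps<1$. Take $D,g,\Gamma_b$ from Lemma~\ref{lem:sampler}, and $P,\Delta,M$ from Lemma~\ref{lem:poly} with $\eta=\eps/4$. Let $\zeta:=D^{-\Delta}/n$. Choose $d=O(\log n)$ with $d\geq C_1\log n$ and $2^{-cd}\leq\zeta$, and set
\[
\xi:=2^{-\Delta d}/(nD^2),\qquad h:=\lfloor k/(2\Delta+2)\rfloor,\qquad\mu:=\lfloor h/2^{N+1}\rfloor.
\]
Let $\nmExt$ be the $g\Delta$-non-malleable extractor of Theorem~\ref{thm:nm} with error $\xi^2$, truncated to $d$ output bits. For large $C$, it works for min-entropy $k/2$. We view its seed as a string of $L=O(\log n)$ bits followed by a tag of $\lceil\log(gD)\rceil$ bits, which encodes a pair $(e,b)$. For $e\in[D]$, define
\[
s_e:=\bigoplus_{b\in[g]}\nmExt\big(x_2,(\sigma_{\Gamma_b(e)}(x_1),e,b)\big),\qquad W_e:=\chi\Big(\prod_{i\in[N]}\Ext_{d,h}(x_i,s_e)\Big),
\]
where the product is in $\F_{2^h}$ and $\chi(u):=(-1)^{u_1}$. The extractor outputs the sign of $\sum_eW_e$. Fix sources $\X_1,\dots,\X_N$ and a $\mu$-bit protocol $\Pi$.

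\paragraph{Phase I: Most candidate seeds are good.}
For $r\in[\Delta]$ and $s\in(\zo^d)^r$, let $\Ext^r(x,s)$ be the concatenation of the outputs of $\Ext_{d,h}(x,\cdot)$ on the $r$ parts of $s$. Let $H_{i,s}$ be the sets that Lemma~\ref{lem:simulation} associates with $\Ext^r$. By Fact~\ref{fact:chain}, $\X_i$ keeps min-entropy $2h+C_1d$ given $r-1$ of the outputs, except with probability $\zeta$. So on average over a uniform $s$, the string $\Ext^r(\X_i,s)$ is $3r\zeta$-close to uniform. Fact~\ref{fact:heavy} gives
\begin{equation}\label{eq:heavy-average}
\E_s\Pr[\X_i\in H_{i,s}]\leq6\Delta\zeta.
\end{equation}

Let $\mathcal F$ consist of $\X_2$ and of the sources $(\X_2\mid\X_2\in H_{2,s})$, for all $r$ and $s$ with $\Pr[\X_2\in H_{2,s}]\geq2^{-k/2}$. There are at most $2^{\Delta d+1}$ such sources, each of min-entropy at least $k/2$. Call a seed of $\nmExt$ \emph{reliable} if on every source in $\mathcal F$, its output is $\xi$-close to uniform jointly with the outputs on any $g\Delta$ other seeds. For a single source, at most a $\xi$ fraction of the seeds violate this. Indeed, otherwise the maps that send each such seed to its offending seeds would contradict non-malleability. So the unreliable seeds have density at most $2/(nD^2)$. The $L$-bit strings that are unreliable with some tag then have density at most $4g/(nD)\leq1/D$.

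Call $e$ \emph{spoiled} by $x_1$ if none of the $g$ seeds used in $s_e$ is reliable. By Lemma~\ref{lem:sampler}, $\X_1$ spoils more than $D^{1/4}$ indices with probability at most $2^{O(\log n)-k}\leq1/n$.

\paragraph{Phase II: Small parities are hidden from the protocol.}
Fix $T\subseteq[D]$ of size $r\in[\Delta]$. Let $\bS:=(s_e)_{e\in T}$, and let $\cA_T$ be the event that $\X_1$ spoils no element of $T$. Fix any $x_1$ for which $\cA_T$ holds, and draw $x_2$ from any source in $\mathcal F$. The tags make all of the seeds of $\nmExt$ distinct, so $\bS$ is $r\xi$-close to uniform. In particular, it takes each value with probability at most $2\cdot2^{-rd}$.

We use this with the source $\X_2$ when $i\neq2$, and with $(\X_2\mid\X_2\in H_{2,s})$ when $i=2$. For all $i$ and $s$, it gives
\[
\Pr[\cA_T,\ \bS=s,\ \X_i\in H_{i,s}]\leq2\cdot2^{-rd}\Pr[\X_i\in H_{i,s}]+2^{-k/2}.
\]
Summing over $i$ and $s$ and using \eqref{eq:heavy-average}, we get $\Pr[\cA_T\cap\cH]=O(\zeta)$.

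The parity $W_T:=\prod_{e\in T}W_e$ has the form $G(\Ext^r(\X_1,\bS),\dots,\Ext^r(\X_N,\bS))$. By fixing all but one of the $r$ field products and applying Lemma~\ref{lem:product}, we see that $G$ is $2^{\mu+3-h/2^N}$-hard for $\mu+2$ bits. For large $C$, Lemma~\ref{lem:simulation} therefore gives
\begin{equation}\label{eq:parity}
\sum_\pi\big|\E[W_T\one_{\cA_T}\one_{\Pi=\pi}]\big|=O(\zeta).
\end{equation}

\paragraph{Phase III: Taking the majority.}
Obtain $W'$ from $W=(W_e)_{e\in[D]}$ by replacing each spoiled entry with an independent uniform sign. Then $\E[W_T'\one_{\Pi=\pi}]=\E[W_T\one_{\cA_T}\one_{\Pi=\pi}]$. Let $\mathcal G$ be the event that at most $D^{1/4}$ indices are spoiled. If $\mathcal G$ holds and the output is $z\in\oz$, then $P(zW')\geq1$. Hence
\[
\Pr[\mathcal G,\ \LRE=z,\ \Pi=\pi]\leq\Big(\frac12+\eta\Big)\Pr[\Pi=\pi]+M\sum_{1\leq|T|\leq\Delta}\big|\E[W_T\one_{\cA_T}\one_{\Pi=\pi}]\big|.
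\]
The error of the extractor is the sum over $z,\pi$ of the positive part of $\Pr[\LRE=z,\Pi=\pi]-\frac12\Pr[\Pi=\pi]$. By \eqref{eq:parity}, this is at most $1/n+2\eta+O(D^\Delta\zeta)\leq\eps$.
\end{proof}

\subsection{Adversarial sources}

We first extract a short string by taking an XOR over all triples, as in \cite{CGGL20,CG25}. We then reuse this string as a seed, as in \cite{GRS06,Sha08}.

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Take $\alpha$, $\ell$, $d$ and the seeded extractor $\Ext$ from the proof of Theorem~\ref{thm:main}. For large $C$, that theorem gives a three-source $\LRE$ for min-entropy $\alpha k$, with leakage $3d$ and error $\eps':=\eps2^{-d}/4$. Truncate its output to $d$ bits, and define
\[
\bS:=\bigoplus_{i_1<i_2<i_3}\LRE(\X_{i_1},\X_{i_2},\X_{i_3}),\qquad\bO_s:=\sum_{i\in[N]}\Ext(\X_i,s)\cdot v_i,
\]
where the second sum is over $\F_{2^\ell}$. In general we take $v_i=1$. If $N\leq2^{k/2}$, we may instead take $v_i=(1,\theta_i,\theta_i^2)$ for distinct $\theta_i\in\F_{2^\ell}$, so that any three of these vectors are linearly independent. The extractor outputs $\bO_{\bS}$, which has $\ell\geq(1-\delta)k$ bits in the first case and $3\ell$ bits in the second.

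Fix all of the sources except for three good ones. For a fixed $s$, condition on the three values $\Ext(\X_i,s)$ of the good sources. This determines $\bO_s$ and keeps the good sources independent. By Fact~\ref{fact:chain}, all three keep min-entropy $\alpha k$, except with probability $3\cdot2^{-\alpha k}$. Now $\bS$ is the XOR of $\LRE$ on the good triple with three $d$-bit functions, each of which misses one good source. These three functions form a $3d$-bit NOF protocol. So $(\bS,\bO_s)$ is $(\eps'+3\cdot2^{-\alpha k})$-close to $(\U_d,\bO_s)$.

Comparing $\Pr[\bS=s,\bO_s=z]$ with $2^{-d}\Pr[\bO_s=z]$ and summing over $s$ and $z$, we find that $\bO_{\bS}$ is within $2^d(\eps'+3\cdot2^{-\alpha k})\leq\eps/2$ of $\bO_{\U_d}$. Finally, for all but a $3\cdot2^{-c_\alpha d}$ fraction of the seeds $s$, the three good values $\Ext(\X_i,s)$ are jointly $3\cdot2^{-c_\alpha d}$-close to uniform, and $\bO_s$ is a surjective affine function of them. So $\bO_{\U_d}$ is within $6\cdot2^{-c_\alpha d}\leq\eps/2$ of uniform.
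\end{proof}

\begin{thebibliography}{CGG+20}
\small

\bibitem[BCDT19]{BCDT19} A. Ben-Aroya, G. Cohen, D. Doron, and A. Ta-Shma. Two-source condensers with low error and small entropy gap via entropy-resilient functions. \emph{RANDOM}, 2019.

\bibitem[BDT17]{BDT17} A. Ben-Aroya, D. Doron, and A. Ta-Shma. An efficient reduction from two-source to non-malleable extractors: achieving near-logarithmic min-entropy. \emph{STOC}, 2017.

\bibitem[BKS+10]{BKSSW10} B. Barak, G. Kindler, R. Shaltiel, B. Sudakov, and A. Wigderson. Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors. \emph{J. ACM}, 2010.

\bibitem[BNS92]{BNS92} L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 1992.

\bibitem[CG21]{CG21} E. Chattopadhyay and J. Goodman. Improved extractors for small-space sources. \emph{FOCS}, 2021.

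\bibitem[CG25]{CG25} E. Chattopadhyay and J. Goodman. Leakage-resilient extractors against number-on-forehead protocols. arXiv:2506.12595, 2025.

\bibitem[CGG+20]{CGGKLMZ20} E. Chattopadhyay, J. Goodman, V. Goyal, A. Kumar, X. Li, R. Meka, and D. Zuckerman. Extractors and secret sharing against bounded collusion protocols. \emph{FOCS}, 2020.

\bibitem[CGGL20]{CGGL20} E. Chattopadhyay, J. Goodman, V. Goyal, and X. Li. Extractors for adversarial sources via extremal hypergraphs. \emph{STOC}, 2020.

\bibitem[CGL16]{CGL16} E. Chattopadhyay, V. Goyal, and X. Li. Non-malleable extractors and codes, with their many tampered extensions. \emph{STOC}, 2016.

\bibitem[Coh15]{Coh15} G. Cohen. Local correlation breakers and applications to three-source extractors and mergers. \emph{FOCS}, 2015.

\bibitem[CS16]{CS16} G. Cohen and L. Schulman. Extractors for near logarithmic min-entropy. \emph{FOCS}, 2016.

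\bibitem[CZ19]{CZ19} E. Chattopadhyay and D. Zuckerman. Explicit two-source extractors and resilient functions. \emph{Ann. of Math.}, 2019.

\bibitem[DG26]{DG26} D. Doron and J. Goodman. Low-error extractors. arXiv:2612.49346.

\bibitem[DGJ+10]{DGJSV10} I. Diakonikolas, P. Gopalan, R. Jaiswal, R. Servedio, and E. Viola. Bounded independence fools halfspaces. \emph{SIAM J. Comput.}, 2010.

\bibitem[DP07]{DP07} S. Dziembowski and K. Pietrzak. Intrusion-resilient secret sharing. \emph{FOCS}, 2007.

\bibitem[FG13]{FG13} J. Ford and A. G\'al. Hadamard tensors and lower bounds on multiparty communication complexity. \emph{Comput. Complexity}, 2013.

\bibitem[GRS06]{GRS06} A. Gabizon, R. Raz, and R. Shaltiel. Deterministic extractors for bit-fixing sources by obtaining an independent seed. \emph{SIAM J. Comput.}, 2006.

\bibitem[GUV09]{GUV09} V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.

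\bibitem[GW97]{GW97} O. Goldreich and A. Wigderson. Tiny families of functions with random properties: a quality-size trade-off for hashing. \emph{Random Structures Algorithms}, 1997.

\bibitem[HLW06]{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 2006.

\bibitem[KMS19]{KMS19} A. Kumar, R. Meka, and A. Sahai. Leakage-resilient secret sharing against colluding parties. \emph{FOCS}, 2019.

\bibitem[Li13]{Li13} X. Li. Extractors for a constant number of independent sources with polylogarithmic min-entropy. \emph{FOCS}, 2013.

\bibitem[Li15]{Li15} X. Li. Three-source extractors for polylogarithmic min-entropy. \emph{FOCS}, 2015.

\bibitem[Li23]{Li23} X. Li. Two source extractors for asymptotically optimal entropy, and (many) more. \emph{FOCS}, 2023. arXiv:2303.06802.

\bibitem[Li26]{Li26} X. Li. Asymptotically optimal two source extractors for arbitrary constant entropy rate. arXiv:2611.32086.

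\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Raz05]{Raz05} R. Raz. Extractors with weak random seeds. \emph{STOC}, 2005.

\bibitem[Sha08]{Sha08} R. Shaltiel. How to get more mileage from randomness extractors. \emph{Random Structures Algorithms}, 2008.

\bibitem[Vio14]{Vio14} E. Viola. Extractors for circuit sources. \emph{SIAM J. Comput.}, 2014.

\bibitem[Zuc07]{Zuc07} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory Comput.}, 2007.

\end{thebibliography}

\end{document}
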